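\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator*{\res}{Res}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\WW}{\mathbb W}
\newcommand{\LL}{\mathscr L}
\newcommand{\Lb}{\mathscr L_{\mathrm{bulk}}}
\newcommand{\CF}{\mathcal F}
\newcommand{\WB}{W^{\mathrm B}}
\newcommand{\WA}{W^{\mathrm A}}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Transition probabilities for the half-line ASEP\\ with particle insertion and removal}
\author{Claude}
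\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the transition probability between any two finite configurations of the asymmetric simple exclusion process on the half-line, when particles enter and leave at the boundary with arbitrary rates. Earlier contour integral formulas require the removal rate to vanish. Our answer is an absolutely convergent series of multiple contour integrals. We give it in two forms, one of which collapses to the known single integrals when there is no removal. We also obtain the joint distribution of the numbers of particles to the right of finitely many sites, and in particular the law of the total number of particles, for every finite initial configuration. The proofs rest on an integral formula for joint $q$-moments, which we derive by building eigenfunctions of the generator out of symmetric rational functions.
\end{abstract}

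\section{Introduction}
The asymmetric simple exclusion process (ASEP) consists of biased random walkers on a one-dimensional lattice, no two of which may share a site. It is among the few models in the Kardar--Parisi--Zhang class whose master equation can be solved exactly. On $\mathbb Z$ the solution was found by the coordinate Bethe ansatz, first by Sch\"utz \cite{Sch1} in the totally asymmetric case and then by Tracy and Widom \cite{TW08} in general. On the half-line the process is coupled to a reservoir, which inserts particles at rate $\alpha$ and removes them at rate $\gamma$. The number of particles is then not conserved, and the usual ansatz does not apply directly.

Tracy and Widom solved the case $\alpha=\gamma=0$ in \cite{TW13a}. In \cite{TW13b} they considered an open boundary, with results that are explicit only for totally asymmetric and symmetric hopping. Garbali, de Gier, Mead and Wheeler \cite{GGMW} found an integral formula for the initially empty half-space six-vertex model with general boundary weights, and deduced from it the ASEP transition probability out of the empty state for $\gamma=0$. De Gier, Mead, Remenik and Wheeler \cite{GMRW} extended this to every initial configuration, again for $\gamma=0$. Most recently, Garbali, Gazi, de Gier, Mead and Wheeler \cite{GGGMW} proved a second formula for $\gamma=0$ and equal initial and final particle numbers, and used it to compute the probability that no particle has entered by time $t$.

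For $\gamma>0$ exact results are available for particular observables. The total number of particles in the initially empty system was analysed in \cite{BBCW,He}, and \cite{He} also gives $q$-moment formulas for the six-vertex model. Joint $q$-moments of the ASEP current at distinct sites were computed in \cite{BC} under Liggett's condition $\alpha+\gamma/q=1$. For totally asymmetric hopping with insertion only, multipoint distributions for general initial data are given in \cite{Zhang}.

In this paper we determine the transition probability for all $\alpha,\gamma\ge0$ and all pairs of finite configurations. When $\gamma=0$ the generator is triangular with respect to the particle number, so only finitely many particle numbers take part in a given transition. When both rates are positive all particle numbers take part, and our formula is a series of integrals of increasing dimension. We also extend the conservation probability of \cite{GGGMW} to the full law of the particle number, and further to all finite-dimensional distributions of the current at a fixed time.

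The main step is to find explicit eigenfunctions of the generator for general $\alpha$ and $\gamma$, and to evaluate their contour integrals against plane waves. We draw on several earlier ideas. Sums over cosets of the hyperoctahedral group appear in the Bethe ansatz of Simon \cite{Simon} and Cramp\'e, Ragoucy and Simon \cite{CRS} for a finite interval with constrained boundary parameters. We combine such sums using a kernel which, up to a factor depending on particle numbers, is Sch\"utz's duality function \cite{Sch2}. Our observables are those used in full space by Borodin and Petrov \cite{BP}, see also \cite{BCS}. Our treatment of the reflected terms in the integrals adapts an argument of \cite{GGGMW}. A vertex model construction of eigenfunctions, through double-row operators, is contained in the Cauchy identity of \cite{GGMW}; we do not use it. All proofs below are self-contained.

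\subsection{ASEP on the half-line}
The state space $\WW$ consists of the finite subsets of $\mathbb N=\{1,2,\ldots\}$, and $\WW_n$ consists of those with $n$ elements. We list the elements of $\nu\in\WW_n$ as $\nu_1>\cdots>\nu_n$ and put
\[
|\nu|=n,\qquad \|\nu\|=\nu_1+\cdots+\nu_n,\qquad N_x(\nu)=\#\{i:\nu_i\ge x\}.
\]
A particle steps to the right at rate $1$ and to the left at rate $q$, provided that its target is an empty site of $\mathbb N$. Site $1$ is filled at rate $\alpha$ when empty and is emptied at rate $\gamma$ when occupied. Throughout the paper $q>0$ and $q\neq1$.

We work with the backward generator $\LL=\LL_0+\Lb$, where $\Lb=\sum_{s\ge1}\LL_s$ and
\begin{align}
\LL_0f(\mu)&=\alpha\big(f(\mu\cup\{1\})-f(\mu)\big)+\gamma\big(f(\mu\setminus\{1\})-f(\mu)\big),\label{eq:L0}\\
\LL_sf(\mu)&=\big(\one_{s\in\mu}+q\one_{s\notin\mu}\big)\big(f(\mu^{s,s+1})-f(\mu)\big),\qquad s\ge 1.\label{eq:Ls}
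\end{align}
Here $\mu^{s,s+1}$ is $\mu$ with the contents of sites $s$ and $s+1$ swapped. We write $\eta(t)$ for the configuration at time $t$, and $\PP_\mu$, $\EE_\mu$ for probability and expectation given $\eta(0)=\mu$. The \emph{transition probability} is $\PP_t(\mu\to\nu)=\PP_\mu(\eta(t)=\nu)$.

\subsection{Transition probability}
For $x\ge1$ we introduce the one-particle functions
\begin{equation}\label{eq:phi}
z(w)=\frac{1-qw}{1-w},\qquad \phi(x,w)=\frac{1-q}{1-w}\,z(w)^{x-1},\qquad \phi^*(x,w)=\frac{w}{qw-1}\,z(w)^{1-x},
\end{equation}
and the eigenvalues
\begin{equation}\label{eq:lambda}
\lambda(w)=z(w)+\frac q{z(w)}-1-q=\frac{(1-q)^2w}{(1-w)(1-qw)},\qquad \Lambda=\Lambda(w_1,\ldots,w_k)=\sum_{i=1}^k\lambda(w_i).
\end{equation}
The bulk and boundary scattering factors are
\begin{equation}\label{eq:SK}
S(u,v)=\frac{(u-qv)(1-uv)}{(u-v)(1-quv)},\qquad K(w)=\frac{p(w)}{1-qw^2},\qquad p(w)=(1-q)w+(1-w)(\alpha+\gamma w).
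\end{equation}
For an alphabet $w=(w_1,\ldots,w_k)$ and $0\le l\le k$ let
\begin{equation}\label{eq:Delta}
\Delta_l(w)=\prod_{i=1}^l\Big(K(w_i)\prod_{j=i+1}^kS(w_i,w_j)\Big),\qquad \Delta(w)=\Delta_k(w).
\end{equation}

The group $\WA_k$ permutes the variables. Together with the reflections $w_i\mapsto1/(qw_i)$ it generates the group $\WB_k$, of order $2^kk!$. Both $\lambda(v)$ and $S(u,v)$ are invariant under the reflection of $v$. For $\xi\in\WW_l$ with $l\le k$ we define
\begin{equation}\label{eq:CF}
\CF_\xi(w_1,\ldots,w_k)=\frac1{2^{k-l}(k-l)!}\sum_{\sigma\in\WB_k}\sigma\cdot\Big(\Delta_l(w)\prod_{i=1}^l\phi(\xi_i,w_i)\Big),
\end{equation}
and for any $\mu\in\WW$ we define the finite sum
\begin{equation}\label{eq:Psi}
\Psi_\mu(w_1,\ldots,w_k)=\sum_{\xi\subseteq\mu,\ |\xi|\le k}\alpha^{k-|\xi|}D_k(\mu,\xi)\,\CF_\xi(w_1,\ldots,w_k),\qquad D_k(\mu,\xi)=\prod_{x\in\mu\setminus\xi}q^{k-N_x(\xi)}.
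\end{equation}

All integrals are over small nested circles around $w=1$. Let $C_i$ be the positively oriented circle $|1-w|=r_i|1+w|$, where $0<r_1<\cdots<r_k<1$. We take $r_k$ so small that $p(u)$, $u-qv$ and $1-quv$ are nonzero for all $u,v$ in the closed disc $U$ bounded by $C_k$. This is possible because $p(1)=1-q\ne0$. We abbreviate
\[
\oint[\dd w]_k=\oint_{C_1}\frac{\dd w_1}{2\pi\ii w_1}\cdots\oint_{C_k}\frac{\dd w_k}{2\pi\ii w_k},\qquad (q;q)_j=\prod_{i=1}^j(1-q^i).
\]
For $k=0$ there is no integration and $\Psi_\mu=\Delta=1$. We use the convention $0^0=1$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\alpha,\gamma\ge0$, $\mu\in\WW$ and $\nu\in\WW_n$. For all $t\ge0$,
\begin{equation}\label{eq:main}
\PP_t(\mu\to\nu)=\sum_{k=n}^\infty\frac{q^{\binom{k-n}2}}{(q;q)_{k-n}}\oint[\dd w]_k\ \e^{t\Lambda}\,\frac{\Psi_\mu(w)}{\Delta(w)}\prod_{i=1}^n\phi^*(\nu_i,w_i),
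\end{equation}
and the series converges absolutely. If $q<1$, the error made by keeping only the terms with $k\le n+J$ is at most $q^{\binom{J+1}2}/(q;q)_J$, uniformly in $\alpha,\gamma,\mu,\nu$ and $t$.
\end{thm}

Since $\Psi_\varnothing=\alpha^k$, every integrand in \eqref{eq:main} is a product when the system is initially empty. When $\alpha=0$ the series terminates, because $\Psi_\mu=0$ for $k>|\mu|$.

There is a second expansion, which terminates when $\gamma=0$. Let $c$ and $\beta$ satisfy
\begin{equation}\label{eq:c beta}
(1-c)(\alpha+\beta)=1-q,\qquad c\beta=\gamma.
\end{equation}
For $\alpha,\gamma>0$ this means that $c$ is either root of $\alpha c^2+(1-q-\alpha+\gamma)c-\gamma=0$. For $\gamma=0$ one may take $c=0$ and $\beta=1-q-\alpha$. Put
\begin{equation}\label{eq:tilde}
\wt K(w)=\frac{(1-cw)(\beta+\alpha w)}{1-qw^2},\qquad \wt\phi(x,w)=w\,\phi(x,w),\qquad \wt\phi^*(x,w)=w^{-1}\phi^*(x,w).
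\end{equation}
Define $\wt\Delta$ and $\wt\CF_\xi$ by \eqref{eq:Delta} and \eqref{eq:CF} with $\wt K,\wt\phi$ in place of $K,\phi$, and let
\begin{equation}\label{eq:Psi tilde}
\wt\Psi_\mu(w_1,\ldots,w_k)=\sum_{\xi\subseteq\mu,\ |\xi|\le k}\frac{\alpha^{k-|\xi|}}{D_k(\mu,\xi)}\Big(\prod_{x\in\mu\setminus\xi}cq^{x-1}\Big)\wt\CF_\xi(w_1,\ldots,w_k).
\end{equation}
We have $\wt K(1)=1$, and we shrink $U$ if necessary so that it contains no zero of $\wt K$.

\begin{thm}\label{thm:second}
In the setting of Theorem \ref{thm:main}, for any solution of \eqref{eq:c beta},
\begin{equation}\label{eq:second}
\PP_t(\mu\to\nu)=\e^{-\alpha(1-c)t}\sum_{k=n}^\infty\frac{c^{k-n}}{(q;q)_{k-n}}\oint[\dd w]_k\ \e^{t\Lambda}\,\frac{\wt\Psi_\mu(w)}{\wt\Delta(w)}\prod_{i=1}^n\wt\phi^*(\nu_i,w_i),
\end{equation}
and the series converges absolutely.
\end{thm}

\begin{remark}
Let $m=|\mu|$. For $\gamma=c=0$ only the term $k=n$ of \eqref{eq:second} remains, and $\wt\Psi_\mu=\alpha^{n-m}\wt\CF_\mu$ if $m\le n$. This is the formula of \cite[Theorem 2.2]{GMRW}.

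Both theorems symmetrise over the initial coordinates. Versions which symmetrise over the final coordinates follow from detailed balance, which for $\alpha,\gamma>0$ reads
\[
\PP_t(\mu\to\nu)=(q\alpha/\gamma)^{n-m}q^{\|\mu\|-\|\nu\|}\,\PP_t(\nu\to\mu).
\]
For $m=n$ this relation extends to all $\alpha,\gamma\ge0$ by continuity. Applying it to \eqref{eq:second} with $\gamma=c=0$ and $m=n$, and substituting $u_i=q^{-1/2}/w_i$, gives \cite[Proposition 1.1]{GGGMW}. The scattering factors used there differ from ours by a $\WB_n$-invariant function, which cancels in the integrand.
\end{remark}

\subsection{The particle number distribution}
Both expansions come from a formula for joint $q$-moments of the variables $N_x$. For $\bx=(x_1,\ldots,x_k)$ with $x_1\ge\cdots\ge x_k\ge1$ let
\begin{equation}\label{eq:Q}
Q_\bx(\eta)=\prod_{i=1}^k\big(q^{N_{x_i}(\eta)-i+1}-1\big).
\end{equation}

\begin{thm}\label{thm:moments}
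For all $\alpha,\gamma\ge0$, $\mu\in\WW$ and $x_1\ge\cdots\ge x_k\ge1$,
\begin{equation}\label{eq:moments}
\EE_\mu\,Q_\bx(\eta(t))=M_t(\mu;\bx):=\oint[\dd w]_k\ \e^{t\Lambda}\,\frac{\Psi_\mu(w)}{\Delta(w)}\prod_{i=1}^kz(w_i)^{1-x_i}.
\end{equation}
\end{thm}

Unlike in \cite{BC}, no relation between $\alpha$ and $\gamma$ is assumed and the sites may coincide. The moments can be inverted explicitly.

\begin{prop}\label{prop:number}
Let $\mu\in\WW_m$.
\begin{enumerate}
\item[(i)] Let $\alpha,\gamma\ge0$, $y_1>\cdots>y_r\ge1$ and $0\le n_1\le\cdots\le n_r$. Then
\begin{multline}\label{eq:joint}
\PP_\mu\big(N_{y_s}(\eta(t))=n_s\text{ for }s=1,\ldots,r\big)\\
=\sum_{n_1\le k_1\le n_2\le\cdots\le n_r\le k_r}M_t(\mu;\bx)\prod_{s=1}^r\frac{(-1)^{n_s-k_{s-1}}\,q^{\binom{k_s-n_s}2}}{(q;q)_{n_s-k_{s-1}}(q;q)_{k_s-n_s}},
\end{multline}
where the sum is over $k_1,\ldots,k_r$, we set $k_0=0$, and $\bx$ contains each $y_s$ exactly $k_s-k_{s-1}$ times. The series converges absolutely. In particular,
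\begin{equation}\label{eq:number}
\PP_\mu\big(|\eta(t)|=n\big)=\frac{(-1)^n}{(q;q)_n}\sum_{k=n}^\infty\frac{q^{\binom{k-n}2}}{(q;q)_{k-n}}\oint[\dd w]_k\ \e^{t\Lambda}\,\frac{\Psi_\mu(w)}{\Delta(w)}.
\end{equation}
\item[(ii)] If $\gamma=c=0$, then for every $n\ge m$ this probability is a single integral,
\begin{equation}\label{eq:number zero}
\PP_\mu\big(|\eta(t)|=n\big)=\frac{(-1)^n\alpha^{n-m}\e^{-\alpha t}}{(q;q)_n}\oint[\dd w]_n\ \frac{\e^{t\Lambda}}{w_1\cdots w_n}\,\frac{\wt\CF_\mu(w)}{\wt\Delta(w)}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{remark}
The conservation probability of \cite[Proposition 1.4]{GGGMW} is the case $\gamma=0$, $n=m$ of \eqref{eq:number}. It is written there as a different integral, with a factorised integrand.
\end{remark}

\subsection{Outline}
Section \ref{sec:F} collects the properties of symmetric functions that we need. In Section \ref{sec:moments} we show that $\Psi_\mu$ is an eigenfunction of the generator and evaluate \eqref{eq:moments} at $t=0$, which gives Theorem \ref{thm:moments}. Theorems \ref{thm:main} and \ref{thm:second} are deduced in Section \ref{sec:transition}, and Proposition \ref{prop:number} in Section \ref{sec:number}. The proof of Theorem \ref{thm:second} uses an auxiliary generator whose boundary rates may be negative. For this reason $\alpha$ and $\gamma$ are allowed to be complex in Sections \ref{sec:F}--\ref{sec:transition}.

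\section{Symmetric functions $F_\xi$ and $\CF_\xi$}\label{sec:F}
We begin with the type A part of \eqref{eq:CF}. For $\xi\in\WW_l$ with $l\le k$ let
\begin{equation}\label{eq:F}
F_\xi(w_1,\ldots,w_k)=\sum_{\sigma\in\WA_k}\sigma\cdot\Big(\prod_{1\le i<j\le k}\frac{w_i-qw_j}{w_i-w_j}\prod_{i=1}^l\phi(\xi_i,w_i)\Big).
\end{equation}
An antisymmetric polynomial is divisible by the Vandermonde determinant. Hence $F_\xi$ is a symmetric polynomial divided by a power of $\prod_i(1-w_i)$. The first statement below is the analogue of \cite[Proposition 2.1]{GGGMW}, with $l<k$ allowed.

\begin{prop}\label{prop:F}
\leavevmode
\begin{enumerate}
\item[(i)] For $k\ge2$ and $w_3,\ldots,w_k\ne1$, the function $F_\xi(u,u/q,w_3,\ldots,w_k)$ is regular at $u=1$.
\item[(ii)] If $l=k\ge1$, then $F_\xi=O(w_k^{-1})$ as $w_k\to\infty$, and
\begin{equation}\label{eq:F zero}
F_\xi(w_1,\ldots,w_{k-1},0)=(1-q)\sum_{j=1}^kq^{k-j}F_{\xi\setminus\{\xi_j\}}(w_1,\ldots,w_{k-1}).
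\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Statement (i) says that a polynomial is divisible by a power of $1-u$, so we may take $w_3,\ldots,w_k$ generic. A term of \eqref{eq:F} in which $u$ precedes $u/q$ contains the factor $u-q(u/q)=0$. In any other term, $u/q$ and $u$ occupy positions $i<j$. If $j>l$, no factor is singular at $u=1$. If $j\le l$, then $\phi(\xi_j,u)$ has a pole of order $\xi_j$, while $\phi(\xi_i,u/q)$ has a zero of order $\xi_i-1\ge\xi_j$. This proves (i).

For (ii), note that $\phi(x,w)=O(w^{-1})$ at infinity and $\phi(x,0)=1-q$. When the variable $0$ is placed in position $j$, its cross factor with an earlier variable is $1$ and with a later variable is $q$. Summing over $j$ gives \eqref{eq:F zero}.
\end{proof}

Next we evaluate three sums over $\WB_j$. They contain all the information about the boundary that we need. For $j\ge1$ and a function $f$ of one variable, put
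\[
\langle f\rangle_j=\frac1{2^{j-1}(j-1)!}\sum_{\sigma\in\WB_j}\sigma\cdot\big(\Delta_1(w_1,\ldots,w_j)f(w_1)\big).
\]
The expression being symmetrised is invariant under signed permutations of $w_2,\ldots,w_j$. Thus $\langle f\rangle_j$ is a sum of $2j$ terms, one for each image of $w_1$.

\begin{prop}\label{prop:sums}
With $\Lambda=\Lambda(w_1,\ldots,w_j)$ we have
\begin{align}
\langle1\rangle_j&=\frac{1-q^j}{1-q}\,(\alpha+\gamma q^{-j}),\label{eq:sum0}\\
\langle\phi(1,\cdot)\rangle_j&=\alpha(1-q^j)+\Lambda,\label{eq:sum1}\\
\langle\phi(2,\cdot)-\phi(1,\cdot)\rangle_j&=\Lambda(\Lambda+\alpha+\gamma).\label{eq:sum2}
\end{align}
\end{prop}
\begin{proof}
Take the $w_i$ generic and define
\[
R(s)=\prod_{i=1}^jS(s,w_i),\qquad \omega=\frac{p(s)\,(R(s)-1)}{(1-q)\,s\,(1-s^2)}\,\dd s.
\]
From \eqref{eq:SK} one finds
\[
R(0)=q^j,\qquad R(\infty)=q^{-j},\qquad R(\pm1)=1,\qquad R(s)R(1/s)=1,\qquad R'(1)=-\frac{2\Lambda}{1-q}.
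\]
In particular $\omega$ is regular at $s=\pm1$. Let $f$ be a rational function which is finite at infinity and has no pole other than $s=1$. The residue of $f\omega$ at $s=w_1$ is $\Delta_1(w)f(w_1)$. Since $R$ is $\WB_j$-invariant, the residues at the $2j$ points $w_i$ and $1/(qw_i)$ add up to $\langle f\rangle_j$. The other possible poles are $0$, $\infty$ and $1$, so
\begin{equation}\label{eq:residue sum}
\langle f\rangle_j=\frac{1-q^j}{1-q}\big(\alpha f(0)+\gamma q^{-j}f(\infty)\big)-\res_{s=1}f\omega.
\end{equation}
The choice $f=1$ gives \eqref{eq:sum0}.

To compute the residue at $1$, put $s=(1-v)/(1+v)$. The function $\log R$ is odd in $v$, so $\log R=4\Lambda v/(1-q)+O(v^3)$. Moreover $p(s)/s=1-q+2(\alpha+\gamma)v+O(v^2)$ and $\dd s/(1-s^2)=-\dd v/(2v)$. Therefore
\[
-\omega=\Big(\frac{2\Lambda}{1-q}+\frac{4\Lambda(\Lambda+\alpha+\gamma)}{(1-q)^2}\,v+O(v^2)\Big)\dd v.
\]
We apply \eqref{eq:residue sum} to the functions
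\[
\phi(1,s)=(1-q)\frac{1+v}{2v},\qquad \phi(2,s)-\phi(1,s)=(1-q)^2\,\frac{1-v^2}{4v^2}.
\]
Both vanish at $s=\infty$, and their values at $s=0$ are $1-q$ and $0$. This gives \eqref{eq:sum1} and \eqref{eq:sum2}.
\end{proof}

Let $j=k-l$. The function $\Delta_l(w_1,\ldots,w_k)$ is invariant under the subgroup $\WB_j$ acting on the last $j$ variables, and
\begin{equation}\label{eq:Delta split}
\Delta_{l+i}(w_1,\ldots,w_k)=\Delta_l(w_1,\ldots,w_k)\,\Delta_i(w_{l+1},\ldots,w_k),\qquad 0\le i\le j.
\end{equation}
A sum over $\WB_k$ may always be computed by first averaging over this subgroup. In this way \eqref{eq:sum0} and induction give
\[
Z_j:=\sum_{\sigma\in\WB_j}\sigma\cdot\Delta(w_1,\ldots,w_j)=\prod_{i=1}^j\frac{1-q^i}{1-q}\,(\alpha+\gamma q^{-i}),
\]
which is a case of Macdonald's identity \cite{Mac}. The same averaging shows that $Z_{k-l}\CF_\xi$ is the sum of $\sigma\cdot\big(\Delta\prod_{i\le l}\phi(\xi_i,w_i)\big)$ over $\WB_k$. We now separate the permutations from the reflections. For $A\subseteq\{1,\ldots,k\}$ let $w^A$ be the alphabet in which $w_i$ is replaced by $1/(qw_i)$ for $i\in A$. Then
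\begin{equation}\label{eq:CF via F}
Z_{k-l}\,\CF_\xi(w)=\sum_{A\subseteq\{1,\ldots,k\}}B(w^A)F_\xi(w^A),\qquad B(w)=\prod_{i=1}^kK(w_i)\prod_{i<j}\frac{1-w_iw_j}{1-qw_iw_j}.
\end{equation}

\section{Proof of Theorem \ref{thm:moments}: Joint $q$-moments}\label{sec:moments}
We first give a meaning to $\PP_t$ for complex $\alpha,\gamma$, and record the bound which justifies every interchange of limits below. Say that $f:\WW\to\mathbb C$ has \emph{exponential growth} if $|f(\eta)|\le b^{1+\|\eta\|}$ for some $b\ge1$. Viewing $\LL$ as a matrix, we set
\begin{equation}\label{eq:series}
\PP_t(\mu\to\eta)=\sum_{r\ge0}\frac{t^r}{r!}\LL^r(\mu,\eta),\qquad \EE_\mu f(\eta(t))=\sum_{\eta\in\WW}\PP_t(\mu\to\eta)f(\eta).
\end{equation}

\begin{lemma}\label{lem:growth}
If $f$ has exponential growth, the double series for $\EE_\mu f(\eta(t))$ converges absolutely. If in addition $\LL f=\kappa f$ for a constant $\kappa$, its value is $\e^{t\kappa}f(\mu)$. For $\alpha,\gamma\ge0$ the definitions \eqref{eq:series} agree with the probabilistic ones.
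\end{lemma}
\begin{proof}
Since $|\eta|^2\le2\|\eta\|$, there is a constant $C$ with $\sum_{\eta'}|\LL(\eta,\eta')|\le C\sqrt{1+\|\eta\|}$. Every move changes $\|\eta\|$ by one. Hence
\[
\sum_\eta|\LL^r(\mu,\eta)|\,b^{\|\eta\|}\le b^{\|\mu\|+r}C^r\sqrt{(\|\mu\|+r)!},
\]
and the right-hand side is summable against $t^r/r!$. This proves the first claim. Summing over $\eta$ first proves the second.

For $\alpha,\gamma\ge0$, kill the process when it leaves the finite set $\{\|\eta\|\le R\}$. Its transition matrix is then the exponential of the corresponding submatrix of $t\LL$. The powers of the submatrix of $\LL$ obey the same bound, and the $r$th power has the same row $\mu$ as $\LL^r$ when $r\le R-\|\mu\|$. Letting $R\to\infty$ gives \eqref{eq:series}. The case $f=1$ shows that there is no explosion.
\end{proof}

\subsection{Evolution equation}
Fix $k$ and a generic alphabet $w=(w_1,\ldots,w_k)$, and regard $\Psi$ as a function of $\mu\in\WW$.

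\begin{prop}\label{prop:eigen}
We have $\LL\Psi=\Lambda\Psi$.
\end{prop}

To prove this we write $\Psi=DG$, where
\[
Df(\mu)=\sum_{\xi\subseteq\mu}D_k(\mu,\xi)f(\xi),\qquad G(\xi)=\begin{cases}\alpha^{k-|\xi|}\CF_\xi(w),&|\xi|\le k,\\0,&|\xi|>k.\end{cases}
\]
We show that $D$ commutes with $\Lb$, compute $(\Lb-\Lambda)G$, and check that its image under $D$ is cancelled by $\LL_0\Psi$.

\subsubsection{Commutation with the bulk generator}
Fix $s\ge1$, and fix $\mu$ and $\xi$ outside $\{s,s+1\}$. The factors of $D_k(\mu,\xi)$ with $x\notin\{s,s+1\}$ depend on these two sites only through $|\xi\cap\{s,s+1\}|$. This number is conserved by $\LL_s$, so those factors may be absorbed into $f$. With $a=q^{k-N_{s+2}(\xi)}$, the remaining part of $D$ acts on functions of the occupations of $(s,s+1)$ by
\begin{gather*}
Df(00)=f(00),\qquad Df(10)=f(10)+af(00),\qquad Df(01)=f(01)+af(00),\\
Df(11)=f(11)+af(10)+aq^{-1}f(01)+a^2f(00).
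\end{gather*}
Let $\delta=f(01)-f(10)$. Both $\LL_sDf$ and $D\LL_sf$ take the values $0,\delta,-q\delta,0$ at $00,10,01,11$. Summing over $s$ gives
\begin{equation}\label{eq:commute}
\Lb D=D\Lb.
\end{equation}

\subsubsection{Action of the bulk generator on $G$}
Formula \eqref{eq:CF} makes sense for any sequence $\xi$ of positive integers. For $a\ge1$ we claim the exclusion relation
\begin{equation}\label{eq:exclusion}
\CF_{\ldots a+1,a+1\ldots}+q\,\CF_{\ldots a,a\ldots}-(1+q)\CF_{\ldots a+1,a\ldots}=0,
\end{equation}
where the displayed entries are in positions $i$ and $i+1$. The left-hand side is obtained by inserting into the summand of $\CF_{\ldots a,a\ldots}$ the factor
\[
z(w_i)z(w_{i+1})+q-(1+q)z(w_i)=\frac{(1-q)(w_{i+1}-qw_i)}{(1-w_i)(1-w_{i+1})}.
\]
Its product with $S(w_i,w_{i+1})$ is antisymmetric in $w_i,w_{i+1}$, and the rest of the summand is symmetric. This proves \eqref{eq:exclusion}.

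By \eqref{eq:exclusion}, the contributions of the two forbidden jumps of an adjacent pair of particles cancel. So in computing $\Lb\CF$ we may let every particle step right, and every particle not at site $1$ step left, without regard to the others. For $x\ge2$ we have
\begin{equation}\label{eq:free}
\phi(x+1,w)+q\phi(x-1,w)-(1+q)\phi(x,w)=\lambda(w)\phi(x,w).
\end{equation}

Now let $1\notin\xi$, $l=|\xi|\le k$ and $j=k-l$. Put $\Lambda_>=\lambda(w_{l+1})+\cdots+\lambda(w_k)$. For a function $h$ of the variables, let $\CF_\xi[h]$ denote \eqref{eq:CF} with an extra factor $h$ inside the symmetrisation. Since $\Lambda$ is $\WB_k$-invariant, \eqref{eq:free} gives
\begin{equation}\label{eq:bulk empty}
\Lb\CF(\xi)=\CF_\xi[\Lambda-\Lambda_>]=\Lambda\CF_\xi-\CF_\xi[\Lambda_>].
\end{equation}
Suppose that $j\ge1$. By \eqref{eq:Delta split} and averaging over the last $j$ variables, $\CF_{(\xi,x)}=\CF_\xi[\langle\phi(x,\cdot)\rangle_j]$, where the inner sum is taken in $w_{l+1},\ldots,w_k$. Proposition \ref{prop:sums} therefore yields
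\begin{equation}\label{eq:add particle}
\CF_{(\xi,1)}=\CF_\xi\big[\alpha(1-q^j)+\Lambda_>\big],\qquad \CF_{(\xi,2)}-\CF_{(\xi,1)}=\CF_\xi\big[\Lambda_>(\Lambda_>+\alpha+\gamma)\big].
\end{equation}
We use \eqref{eq:free} for the first $l$ particles of $\xi\cup\{1\}$ and \eqref{eq:add particle} for the last one, and obtain
\begin{align}
\Lb\CF(\xi\cup\{1\})&=\CF_\xi\big[(\Lambda-\Lambda_>)(\alpha(1-q^j)+\Lambda_>)+\Lambda_>(\Lambda_>+\alpha+\gamma)\big]\nonumber\\
&=\Lambda\CF_{(\xi,1)}+(\alpha q^j+\gamma)\,\CF_\xi[\Lambda_>].\label{eq:bulk full}
\end{align}

For any $\xi\not\ni1$, with $j=k-|\xi|$, define
\[
E(\xi)=G(\xi\cup\{1\})-(1-q^j)G(\xi).
\]
If $j\ge1$ then $E(\xi)=\alpha^{j-1}\CF_\xi[\Lambda_>]$ by \eqref{eq:add particle}, so \eqref{eq:bulk empty} and \eqref{eq:bulk full} give
\begin{equation}\label{eq:G equations}
(\Lb-\Lambda)G(\xi)=-\alpha E(\xi),\qquad (\Lb-\Lambda)G(\xi\cup\{1\})=(\alpha q^j+\gamma)E(\xi).
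\end{equation}
For $j\le0$ both sides of both equations vanish. Indeed $G=0$ on configurations with more than $k$ particles, and $\Lambda_>=0$ in \eqref{eq:bulk empty} when $j=0$.

\subsubsection{The boundary term}
Let $1\notin\mu$. For any function $f$,
\begin{equation}\label{eq:D boundary}
Df(\mu\cup\{1\})=\sum_{\xi\subseteq\mu}D_k(\mu,\xi)\big(f(\xi\cup\{1\})+q^{k-|\xi|}f(\xi)\big).
\end{equation}
Taking $f=G$ gives $\Psi_{\mu\cup\{1\}}-\Psi_\mu=DE(\mu)$. Hence, by \eqref{eq:L0},
\[
\LL_0\Psi(\mu)=\alpha\,DE(\mu),\qquad \LL_0\Psi(\mu\cup\{1\})=-\gamma\,DE(\mu).
\]
On the other hand, \eqref{eq:commute}, \eqref{eq:G equations} and \eqref{eq:D boundary} with $f=(\Lb-\Lambda)G$ give
\[
(\Lb-\Lambda)\Psi(\mu)=-\alpha\,DE(\mu),\qquad (\Lb-\Lambda)\Psi(\mu\cup\{1\})=\gamma\,DE(\mu).
\]
Adding the last two displays proves Proposition \ref{prop:eigen}.\qed

\subsection{Initial condition}
We now evaluate the integral \eqref{eq:moments} at $t=0$. The first step removes all dependence on the boundary. It follows the idea of \cite[Lemma 3.1]{GGGMW}.

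\begin{lemma}\label{lem:reduce}
Let $H$ be holomorphic in a neighbourhood of $U^k$, and let $\xi\in\WW_l$ with $l\le k$. Then
\begin{equation}\label{eq:reduce}
\oint[\dd w]_k\ H(w)\frac{\CF_\xi(w)}{\Delta(w)}=\one_{l=k}\oint[\dd w]_k\ H(w)\prod_{i<j}\frac{w_i-w_j}{w_i-qw_j}\,F_\xi(w).
\end{equation}
\end{lemma}
\begin{proof}
Both sides are continuous in $(\alpha,\gamma)$, so we may assume $Z_{k-l}\ne0$ and use \eqref{eq:CF via F}. Introduce the coordinates $v_i=(1-w_i)/(1+w_i)$, in which $C_i$ is the circle $|v_i|=r_i$. Up to nonvanishing holomorphic factors, $w_i-w_j$ equals $v_i-v_j$ and $1-w_iw_j$ equals $v_i+v_j$. By the choice of $U$, up to factors holomorphic on $U^k$ the functions $1/\Delta(w)$ and $B(w^A)$ are respectively
\[
\prod_{i<j}\frac{v_i-v_j}{v_i+v_j}\qquad\text{and}\qquad\prod_{\substack{i<j\\i,j\notin A}}(v_i+v_j)\prod_{\substack{i\in A\\j\notin A}}\frac1{v_i-v_j}.
\]
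The integrand of the term indexed by $A$ is therefore a holomorphic function times
\begin{equation}\label{eq:term A}
F_\xi(w^A)\prod_{\substack{i<j\\i,j\in A}}\frac{v_i-v_j}{v_i+v_j}\prod_{\substack{i\in A\\j\notin A}}\frac1{v_i+v_j}\prod_{\substack{i<j\\i,j\notin A}}(v_i-v_j).
\end{equation}

Suppose that $A\ne\varnothing$. Let $a=\min A$ and integrate over $v_a$ first. The function $F_\xi(w^A)$ is holomorphic in $v_a$, because $1/(qw_a)\ne1$ on $U$. So the only poles inside the contour are simple poles at $v_a=-v_b$ with $b<a$, and every such $b$ lies outside $A$.

Consider the residue at one of these poles as a function of $v_b$ in the disc $|v_b|\le r_b$, with the other variables on their contours. At $v_a=-v_b$ the alphabet $w^A$ contains $w_b$ and $w_b/q$, so $F_\xi(w^A)$ is holomorphic in this disc by Proposition \ref{prop:F}(i). The denominators which contain $v_b$ are of two kinds. Those of the form $v_i\pm v_b$ with $i\in A\setminus\{a\}$ do not vanish, since $r_i>r_b$. Those of the form $v_j-v_b$ with $j\notin A$, $j\neq b$, are cancelled by the last product in \eqref{eq:term A}. The residue is thus holomorphic in the disc, and its integral over $v_b$ is zero.

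Only $A=\varnothing$ remains, and $B(w)/\Delta(w)=\prod_{i<j}(w_i-w_j)/(w_i-qw_j)$. For $l=k$ this gives \eqref{eq:reduce}, as $Z_0=1$. For $l<k$, each term of \eqref{eq:F} has a variable which appears in no factor $\phi$. After multiplication by $B/\Delta$ the term is holomorphic in that variable on $U$, so it integrates to zero.
\end{proof}

For $\xi\in\WW_k$ and $x_1\ge\cdots\ge x_k\ge1$ we are led to the integrals
\[
I(\bx;\xi)=\oint[\dd w]_k\prod_{i<j}\frac{w_i-w_j}{w_i-qw_j}\prod_{i=1}^kz(w_i)^{1-x_i}\,F_\xi(w).
\]

\begin{lemma}\label{lem:recursion}
Let $k\ge1$ and $\bx'=(x_1,\ldots,x_{k-1})$. Then
\begin{equation}\label{eq:recursion}
I(\bx;\xi)=(q-1)\,\one_{\xi_k\ge x_k}\sum_{j=1}^kq^{k-j}I(\bx';\xi\setminus\{\xi_j\}).
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $\xi_k<x_k$. Each term of \eqref{eq:F} contains $\phi(\xi_k,w_i)$ for some $i$. Its pole at $w_i=1$ has order $\xi_k\le x_i-1$ and is cancelled by $z(w_i)^{1-x_i}$. The denominators $w_i-w_j$ are cancelled by the first product in the integrand, so the integral over $w_i$ vanishes.

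Now let $\xi_k\ge x_k$. The integrals on both sides of \eqref{eq:recursion} are unchanged if all entries of $\bx$ and $\xi$ are lowered by $x_k-1$. We may therefore assume $x_k=1$. We evaluate the integral over $w_k$ by the residues outside $C_k$. By Proposition \ref{prop:F}(ii) there is none at infinity, which leaves simple poles at $w_k=0$ and at $w_k=w_i/q$ for $i<k$.

The residue at $w_k=w_i/q$ is holomorphic for $w_i\in U$. Indeed, $F_\xi$ is regular at $w_i=1$ by Proposition \ref{prop:F}(i), and so is $z(w_i)^{1-x_i}$. The new denominators $w_j-qw_k=w_j-w_i$ are cancelled by the Vandermonde factor in $w_1,\ldots,w_{k-1}$. These residues thus integrate to zero. Minus the residue at $w_k=0$ gives the right-hand side of \eqref{eq:recursion}, by \eqref{eq:F zero}.
\end{proof}

\begin{prop}\label{prop:initial}
For every $\mu\in\WW$,
\begin{equation}\label{eq:initial}
M_0(\mu;\bx)=\sum_{\xi\subseteq\mu,\ |\xi|=k}D_k(\mu,\xi)\,I(\bx;\xi)=Q_\bx(\mu).
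\end{equation}
In particular $I(\bx;\xi)=Q_\bx(\xi)$ for $\xi\in\WW_k$.
\end{prop}
\begin{proof}
The first equality follows from Lemma \ref{lem:reduce}. We prove the second by induction on $k$, the case $k=0$ being trivial. For $|\xi|=k$, the exponent of $q$ in $D_k(\mu,\xi)$ counts the pairs $y<x$ with $y\in\xi$ and $x\in\mu\setminus\xi$. If $y=\xi_j$ and $\xi'=\xi\setminus\{y\}$, then exactly $k-j$ elements of $\xi'$ are smaller than $y$, and so
\[
q^{k-j}D_k(\mu,\xi)=D_{k-1}(\mu,\xi')\,q^{N_{y+1}(\mu\setminus\xi')}.
\]
By Lemma \ref{lem:recursion}, $I(\bx';\xi')$ vanishes unless every element of $\xi'$ is at least $x_{k-1}$, and hence at least $x_k$. Substituting \eqref{eq:recursion} we find
\[
M_0(\mu;\bx)=\sum_{\xi'\subseteq\mu,\ |\xi'|=k-1}D_{k-1}(\mu,\xi')\,I(\bx';\xi')\ (q-1)\sum_{y\in\mu\setminus\xi',\ y\ge x_k}q^{N_{y+1}(\mu\setminus\xi')}.
\]
Whenever $I(\bx';\xi')\neq0$, the inner sum is the geometric sum $1+q+\cdots$ with $N_{x_k}(\mu)-k+1$ terms. Hence $M_0(\mu;\bx)=(q^{N_{x_k}(\mu)-k+1}-1)M_0(\mu;\bx')$, which completes the induction.
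\end{proof}

\subsection{Completion of the proof}
All factors in \eqref{eq:CF}, and also $1/\Delta$, are continuous on $C_1\times\cdots\times C_k$. The sum \eqref{eq:Psi} has at most $2^{|\mu|}$ terms, and in each of them $D_k(\mu,\xi)\le\max(1,q)^{k|\mu|}$. So $\Psi$ has exponential growth, uniformly on the contours. By Lemma \ref{lem:growth} and Proposition \ref{prop:eigen},
\[
\e^{t\Lambda}\Psi_\mu(w)=\sum_{\eta\in\WW}\PP_t(\mu\to\eta)\Psi_\eta(w),
\]
with uniform convergence on the contours. We multiply by $\prod_iz(w_i)^{1-x_i}/\Delta(w)$ and integrate term by term. Proposition \ref{prop:initial} then gives
\[
M_t(\mu;\bx)=\sum_\eta\PP_t(\mu\to\eta)M_0(\eta;\bx)=\EE_\mu\,Q_\bx(\eta(t)).
\]
This proves Theorem \ref{thm:moments}, for all complex $\alpha$ and $\gamma$.\qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:second}: Transition probability}\label{sec:transition}

\subsection{The first expansion}\label{sec:first}
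We expand the indicator function of a configuration in the observables $Q_\bx$. Put
\[
\theta_j(M)=\prod_{i=0}^{j-1}(q^{M-i}-1).
\]
For integers $M\ge0$ we have $\theta_j(M)=(-1)^j(q;q)_j\binom Mj_q$, where $\binom Mj_q$ is the Gaussian binomial coefficient. It vanishes for $j>M$. The $q$-binomial theorem $\sum_jq^{\binom j2}\binom Mj_qu^j=\prod_{i=0}^{M-1}(1+uq^i)$, at $u=-1$ and $u=1$, gives
\begin{equation}\label{eq:q binomial}
\sum_{j\ge0}\frac{q^{\binom j2}\theta_j(M)}{(q;q)_j}=\one_{M=0},\qquad \sum_{j\ge0}\bigg|\frac{q^{\binom j2}\theta_j(M)}{(q;q)_j}\bigg|\le2^M\max(1,q)^{\binom M2}.
\end{equation}
If $M\le|\eta|$, then $M$ and $\binom M2$ are at most $\|\eta\|$. The last bound is then of exponential growth in $\eta$.

Fix $\nu\in\WW_n$ and $k\ge n$. For each $\epsilon\in\{0,1\}^n$ the sequence
\[
\bx^\epsilon=(\nu_1+\epsilon_1,\ldots,\nu_n+\epsilon_n,1,\ldots,1)
\]
of length $k$ is weakly decreasing, so \eqref{eq:moments} applies to it. We sum these identities with coefficients $(-1)^{\epsilon_1+\cdots+\epsilon_n}(q-1)^{-n}$ and use
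\begin{equation}\label{eq:differences}
\frac{z(w)^{1-x}-z(w)^{-x}}{q-1}=\phi^*(x,w),\qquad \frac{q^{N_x(\eta)}-q^{N_{x+1}(\eta)}}{q-1}=\one_{x\in\eta}\,q^{N_{x+1}(\eta)}.
\end{equation}
With $h_\nu(\eta)=\one_{\nu\subseteq\eta}\prod_{i=1}^nq^{N_{\nu_i+1}(\eta)-i+1}$, the result is
\begin{equation}\label{eq:kth term}
\oint[\dd w]_k\ \e^{t\Lambda}\,\frac{\Psi_\mu(w)}{\Delta(w)}\prod_{i=1}^n\phi^*(\nu_i,w_i)=\EE_\mu\big[h_\nu(\eta(t))\,\theta_{k-n}(|\eta(t)|-n)\big].
\end{equation}
On the support of $h_\nu$ we have $|\eta|\ge n$, with equality only for $\eta=\nu$. Also $h_\nu(\nu)=1$. Hence \eqref{eq:q binomial} gives
\[
\sum_{k\ge n}\frac{q^{\binom{k-n}2}}{(q;q)_{k-n}}\,h_\nu(\eta)\,\theta_{k-n}(|\eta|-n)=\one_{\eta=\nu},
\]
and the sum of the absolute values of the terms has exponential growth. By Lemma \ref{lem:growth} we may take expectations term by term. This proves \eqref{eq:main} and its absolute convergence, for all complex $\alpha,\gamma$.

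For the error bound let $\alpha,\gamma\ge0$ and $q<1$, so that $0\le h_\nu\le1$. When $M=0$, every partial sum of the first series in \eqref{eq:q binomial} is exact. When $M\ge1$, the rule $\binom Mj_q=\binom{M-1}{j-1}_q+q^j\binom{M-1}j_q$ makes the partial sums telescope:
\[
\sum_{j=0}^J(-1)^jq^{\binom j2}\binom Mj_q=(-1)^Jq^{\binom{J+1}2}\binom{M-1}J_q.
\]
Since $0\le\binom{M-1}J_q\le1/(q;q)_J$, the bound follows. This proves Theorem \ref{thm:main}.\qed

\subsection{The second expansion for $c\ne0$}\label{sec:conjugation}
We conjugate $\LL$ to a generator with the opposite drift. In the rest of this section a prime marks an object built from the parameters
\[
q'=1/q,\qquad \alpha'=\alpha c/q,\qquad \gamma'=\beta/q.
\]
Let $g(\eta)=\prod_{x\in\eta}cq^{x-1}$, acting on functions by multiplication. We claim that
\begin{equation}\label{eq:conjugation}
g^{-1}\LL g=q\LL'-\alpha(1-c).
\end{equation}
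On both sides the off-diagonal entries are $q$ for a right jump, $1$ for a left jump, $\alpha c$ for an insertion and $\beta=\gamma/c$ for a removal. To compare diagonal entries, note that the number of allowed right jumps in $\eta$ exceeds the number of allowed left jumps by $\one_{1\in\eta}$. So the total jump rate of $\LL$ minus that of $q\LL'$ equals $\alpha(1-c)$ if $1\notin\eta$, and $1-q+\gamma-\beta$ if $1\in\eta$. These two numbers agree by \eqref{eq:c beta}, which proves \eqref{eq:conjugation}. By \eqref{eq:series} it follows that
\begin{equation}\label{eq:P conjugation}
\PP_t(\mu\to\nu)=\e^{-\alpha(1-c)t}\,\frac{g(\mu)}{g(\nu)}\,\PP'_{qt}(\mu\to\nu).
\end{equation}

We apply \eqref{eq:main} to $\PP'_{qt}$ and invert all integration variables. Inversion preserves each $C_i$ with its orientation and multiplies $[\dd w]_k$ by $(-1)^k$. Direct substitution, using \eqref{eq:c beta} for $K'$, gives
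\begin{equation}\label{eq:dictionary}
\begin{gathered}
z'(1/w)=z(w)/q,\qquad \lambda'(1/w)=\lambda(w)/q,\qquad S'(1/u,1/v)=S(u,v),\qquad K'(1/w)=\wt K(w),\\
\phi'(x,1/w)=q^{-x}\wt\phi(x,w),\qquad {\phi^*}'(x,1/w)=-q^x\wt\phi^*(x,w).
\end{gathered}
\end{equation}
Hence $\Delta'(1/w)=\wt\Delta(w)$ and $\CF'_\xi(1/w)=q^{-\|\xi\|}\wt\CF_\xi(w)$. Since $g(\xi)q^{-\|\xi\|}=(c/q)^{|\xi|}$, we obtain
\begin{equation}\label{eq:Psi dictionary}
g(\mu)\Psi'_\mu(1/w)=(c/q)^k\,\wt\Psi_\mu(w),\qquad \frac1{g(\nu)}\prod_{i=1}^n{\phi^*}'(\nu_i,1/w_i)=(-q/c)^n\prod_{i=1}^n\wt\phi^*(\nu_i,w_i).
\end{equation}
Finally, $(q')^{\binom j2}/(q';q')_j=(-q)^j/(q;q)_j$. The constants in the $k$th term multiply to
\[
(-1)^k(c/q)^k(-q/c)^n(-q)^{k-n}=c^{k-n},
\]
so \eqref{eq:P conjugation} becomes \eqref{eq:second}, term by term.

\subsection{The second expansion for $c=0$}
For $c\ne0$, Proposition \ref{prop:eigen} together with \eqref{eq:conjugation} and \eqref{eq:Psi dictionary} gives
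\[
\LL\wt\Psi=\big(\Lambda-\alpha(1-c)\big)\wt\Psi.
\]
At each $\mu$ this is an identity between finite sums. We may therefore fix $\alpha$, determine $\beta$ and $\gamma$ from \eqref{eq:c beta}, and let $c\to0$. For $\gamma=c=0$ we get $\LL\wt\Psi=(\Lambda-\alpha)\wt\Psi$, where $\wt\Psi_\mu=\alpha^{k-|\mu|}\wt\CF_\mu$ for $|\mu|\le k$ and $\wt\Psi_\mu=0$ otherwise.

The identities \eqref{eq:dictionary} remain valid at $c=0$. Applying Lemma \ref{lem:reduce} with the primed parameters and inverting the variables, we find for $|\eta|\le k$ that
\[
\oint[\dd w]_k\ H(w)\frac{\wt\CF_\eta(w)}{\wt\Delta(w)}=\one_{|\eta|=k}\oint[\dd w]_k\ H(w)\,w_1\cdots w_k\prod_{i<j}\frac{w_i-w_j}{w_i-qw_j}\,F_\eta(w).
\]
Take $k=n$ and $H=\prod_iw_i^{-1}z(w_i)^{1-x_i}$. The right-hand side is then $\one_{|\eta|=n}Q_\bx(\eta)$, by Proposition \ref{prop:initial}. The function $\wt\Psi$ has exponential growth uniformly on the contours, so the argument at the end of Section \ref{sec:moments} yields
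\begin{equation}\label{eq:moments zero}
\EE_\mu\big[\one_{|\eta(t)|=n}\,Q_\bx(\eta(t))\big]=\e^{-\alpha t}\oint[\dd w]_n\ \e^{t\Lambda}\,\frac{\wt\Psi_\mu(w)}{\wt\Delta(w)}\prod_{i=1}^n\frac{z(w_i)^{1-x_i}}{w_i}.
\end{equation}
We now take the differences \eqref{eq:differences} over the sequences $\bx^\epsilon$, as in Section \ref{sec:first}. Since $\one_{|\eta|=n}h_\nu(\eta)=\one_{\eta=\nu}$, the left-hand side becomes $\PP_t(\mu\to\nu)$. The right-hand side becomes the term $k=n$ of \eqref{eq:second}, which is the only term when $c=0$. This proves Theorem \ref{thm:second}.\qed

\section{Proof of Proposition \ref{prop:number}: Particle number distribution}\label{sec:number}
For $j\ge d\geq0$ we have $\theta_j(M)=\theta_d(M)\,\theta_{j-d}(M-d)$. Moreover $\theta_d(M)=0$ for $0\le M<d$, and $\theta_d(d)=(-1)^d(q;q)_d$. So \eqref{eq:q binomial} implies, for integers $M,d\ge0$,
\begin{equation}\label{eq:inversion}
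\sum_{j\ge d}\frac{(-1)^d\,q^{\binom{j-d}2}}{(q;q)_d\,(q;q)_{j-d}}\,\theta_j(M)=\one_{M=d}.
\end{equation}

For the sequence $\bx$ in \eqref{eq:joint} the observable factorises as
\[
Q_\bx(\eta)=\prod_{s=1}^r\theta_{k_s-k_{s-1}}\big(N_{y_s}(\eta)-k_{s-1}\big).
\]
The product of the first $s$ factors vanishes unless $N_{y_s}(\eta)\ge k_s$. This follows by induction on $s$, because $N_{y_s}\ge N_{y_{s-1}}$.

Consider the right-hand side of \eqref{eq:joint} with $Q_\bx(\eta)$ in place of $M_t(\mu;\bx)$. We sum over $k_r$ first. In all nonzero terms $N_{y_r}(\eta)\ge k_{r-1}$, so \eqref{eq:inversion} applies with $M=N_{y_r}(\eta)-k_{r-1}$ and $d=n_r-k_{r-1}$. It produces the indicator of $N_{y_r}(\eta)=n_r$. When this indicator equals one, every nonzero term has $k_{r-1}\le N_{y_{r-1}}(\eta)\le n_r$, so the upper limit on $k_{r-1}$ can be dropped. What remains is the same sum with $r-1$ in place of $r$. By induction the whole sum equals $\prod_s\one_{N_{y_s}(\eta)=n_s}$.

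Only the index $k_r$ has an infinite range. By \eqref{eq:q binomial}, the sum of the absolute values of all terms has exponential growth in $\eta$. We may thus take expectations term by term, and Theorem \ref{thm:moments} gives \eqref{eq:joint}. Formula \eqref{eq:number} is the case $r=1$, $y_1=1$.

For (ii), take $\bx=(1,\ldots,1)$ in \eqref{eq:moments zero}. If $|\eta|=n$ then $Q_\bx(\eta)=\theta_n(n)=(-1)^n(q;q)_n$. Together with $\wt\Psi_\mu=\alpha^{n-m}\wt\CF_\mu$ this gives \eqref{eq:number zero}.\qed

\end{document}
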